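\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Certified Coarse Bifurcation Diagrams from Bursts of Any Length:\\
Hysteresis in Filling-Emptying Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Coarse molecular dynamics infers hysteresis from the fixed points of
  a timestepper built from short simulation bursts. We prove that, for
  any one-dimensional diffusion or nearest-neighbor chain, bursts of
  any fixed length can hide hysteresis but cannot create it. Counting
  level crossings gives this guarantee relative to the free energy
  itself, even if the diffusion coefficient is unknown and state
  dependent. Random burst lengths have the guarantee exactly when
  their survival function is log-concave, and only exponential lengths
  never overcount the barriers. For reversible atomistic dynamics,
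  with no Markov assumption, a displacement cutoff $\ell$ locates the
  thermodynamic turning points from the inside to within
  ${\cal O}(\ell^2)$, uniformly in the burst length.
\end{abstract}

\maketitle

Transitions between long-lived molecular states are often too rare to
be sampled by direct molecular dynamics (MD). Coarse molecular dynamics
(CMD) replaces the long trajectory by many short bursts, started at
chosen values of a slow variable \cite{HK}. Sriraman, Kevrekidis, and
Hummer used the fixed points of the resulting timestepper to construct
a bifurcation diagram for water in a carbon nanotube \cite{SKH}. Their
kinetic diagram was close to the thermodynamic one, but this could be
established only by long equilibrium runs. They also argued, following
Ref.~\cite{Haataja}, that a finite burst length should narrow the
apparent hysteresis range. Such timesteppers were later examined, mainly
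numerically, in double-well models \cite{Barkley}. An implicit version
is known to converge on an attracting slow manifold as a ``healing
time'' grows, and the nonlinearity of the explicit map has been
attributed to the projection \cite{Sieber}. The finite-time distortion
of the drift can also be computed once a model is specified
\cite{Lade,Honisch}. To our knowledge, none of these results says
whether the bistability seen at a given burst length, in an unknown
landscape, is real.

In this letter, we answer that question. We first work with the
diffusive and Markov-chain descriptions assumed in Ref.~\cite{SKH}. We
prove the expected narrowing for every burst length, remove the need to
neglect the state dependence of the diffusion coefficient, and
determine all distributions of burst lengths for which such guarantees
hold. We then give a bound on the turning points that holds for the
atomistic dynamics itself. All results are analytical and concern exact
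replica averages.

In the nanotube problem, the coarse variable is the water occupancy
$N$, and a parameter $\lambda$ scales the carbon-water attraction
\cite{Nature,SKH}. At fixed $\lambda$, let $N$ hop between neighboring
values $N_0<\dots<N_n$ with positive rates $k_i^{\pm}$, except that
$k_0^-=k_n^+=0$. The generator $L$ of this chain defines the drift
$v=LN$. State $i$ represents a bin of width $w_i>0$, and its equilibrium
probability $\pi_i=w_ie^{-\beta G_i}$ defines the free energy $G$. The
spacings and widths are arbitrary; both equal one for integer
occupancies. Diffusion along $N$ will be obtained as a limit. Each
replica runs for a time $T>0$ of finite mean, drawn independently of its
trajectory, with survival function $g(s)=\Pr(T>s)$. Standard CMD has
$T=\tau$ fixed.

We compare two ``restriction'' steps. The first is the usual mean
displacement from state $i$,
\begin{equation}
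  \Psi_i=\langle N(T)-N(0)\rangle_i
  =\int_0^\infty g(s)\,(e^{sL}v)_i\,ds ,
  \label{mean}
\end{equation}
whose zeros are the CMD fixed points. For the second, replicas are
launched with a flat density, so that state $i$ has weight $w_i$. We
record the expected net number $C_i$ that move from states $\le i$ to
states $>i$. In the continuum, the zeros of $C$ are the fixed points of
the map that matches sorted initial values to sorted final values.
Timesteppers based on such quantile maps have been used to compute
stationary distributions \cite{Vandecasteele}; here we take only one
step, from a flat distribution.

The occupation weights $\rho_i$ obey $\dot\rho_i=J_{i-1}-J_i$, with
fluxes $J_i=k_i^+\rho_i-k_{i+1}^-\rho_{i+1}$ and $J_{-1}=J_n=0$. The
fluxes therefore evolve under the dual generator \cite{Siegmund},
\begin{equation}
  \dot J_i=k_i^+(J_{i-1}-J_i)+k_{i+1}^-(J_{i+1}-J_i)
  \equiv(\tilde LJ)_i .
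  \label{dual}
\end{equation}
By detailed balance, their initial values are
\begin{equation}
  j_i=k_i^+w_i-k_{i+1}^-w_{i+1}
  =\pi_ik_i^+\big(e^{\beta G_i}-e^{\beta G_{i+1}}\big).
  \label{j}
\end{equation}
Thus $j$ has the sign of the thermodynamic force, whatever the rates.
Since $C$ is the flux accumulated up to time $T$, both restrictions have
the form
\begin{equation}
  F=Kf,\qquad K=\int_0^\infty g(s)\,e^{sM}ds ,
  \label{K}
\end{equation}
with $(F,f,M)=(\Psi,v,L)$ or $(C,j,\tilde L)$. In both cases $M$ is
tridiagonal, with nonnegative off-diagonal entries and nonpositive row
sums.

Let $B[f]$ count the changes of sign of $f$ from negative to positive as
$N$ increases, ignoring zeros. Then $B[F]$ counts the unstable fixed
points of the timestepper, $B[v]$ those of the drift, and $B[j]$ the
barriers of $G$. Our main result, valid for either restriction, has
three parts.

\smallskip
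(a) \textit{The implication $B[f]=0\Rightarrow B[F]=0$ holds for every
chain if and only if $g$ is log-concave. In particular, it holds for
every fixed burst length.}

(b) \textit{The inequality $B[F]\le B[f]$ holds for every chain if and
only if $T$ is exponentially distributed.}

(c) \textit{For each fixed burst length, there are chains with $B[f]=1$
and arbitrarily large $B[F]$.}
\smallskip

The central step is to show that, for log-concave $g$,
\begin{equation}
  K_{xy}K_{x'y'}-K_{xy'}K_{x'y}\ge0
  \quad (x<x',\ y<y').
  \label{tp2}
\end{equation}
This total positivity of order two is classical for the propagator
$P(s)=e^{sM}$ and for the resolvent \cite{KM,Karlin}, but it is not
generally preserved by averaging. Log-concavity results for Brownian
motion \cite{Yu} and for counting processes \cite{Badia} at random times
are its closest precedents. For general rates we combine two devices:
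the nonintersecting paths of Karlin and McGregor \cite{KM}, and the
first-passage cancellation behind Fomin's identity \cite{Fomin}.

Consider an operator $X$ on functions of two sites that commutes with
their exchange. Its matrix on antisymmetric functions is
\[
  [X]_{xx',yy'}=X_{xx',yy'}-X_{xx',y'y}\quad(x<x',\ y<y'),
\]
so that $[XY]=[X][Y]$. Equation~(\ref{tp2}) states that $[K\otimes K]$
has nonnegative entries. We write
\[
  K\otimes K=\int_0^\infty\!dt\int_0^t\!du\,
  g(u)g(t-u)\,P(u)\otimes P(t-u).
\]
At fixed $t$, the weight $g(u)g(t-u)$ is log-concave in $u$ and
symmetric about $t/2$. Its superlevel sets are therefore intervals with
endpoints $a$ and $t-a$. Integrating over the levels expresses
$K\otimes K$ as a nonnegative superposition of the operators
\begin{equation}
  \int_a^{t-a}\!P(u)\otimes P(t-u)\,du
  =\big(P(a)\otimes P(a)\big)\,H(t-2a),
  \label{split}
\end{equation}
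where $H(t)=\int_0^tP(u)\otimes P(t-u)\,du$. Both factors on the right
commute with the exchange, so we can treat them separately.

The first factor gives $\exp(a[M\otimes1+1\otimes M])$. One
nearest-neighbor hop cannot reverse the order of two distinct sites.
The matrix in the exponent thus has nonnegative off-diagonal entries,
and its exponential is entrywise nonnegative.

For the second factor, with $*$ denoting convolution in time,
\begin{equation}
  [H]_{xx',yy'}=P_{xy}*P_{x'y'}-P_{xy'}*P_{x'y}.
  \label{H}
\end{equation}
Transposing $M$ exchanges the pairs $(x,x')$ and $(y,y')$ and keeps the
off-diagonal entries nonnegative, so we may assume $y\le x$. Let
$Q(s)\ge0$ be the propagator of the block of $M$ on the sites $>x$,
extended by zero. A path from $x'$ can leave this block only by the hop
$x+1\to x$. Duhamel's formula then gives, for every site $z$,
\[
  P_{x'z}=Q_{x'z}+h*P_{xz},\qquad
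  h(s)=Q_{x',x+1}(s)\,M_{x+1,x}.
\]
We insert this for $z=y'$ and $z=y$ into Eq.~(\ref{H}). The terms
containing $h$ cancel, and $Q_{x'y}=0$, which leaves
\begin{equation}
  [H]_{xx',yy'}=P_{xy}*Q_{x'y'}\ge0 .
\end{equation}
This proves Eq.~(\ref{tp2}).

Suppose now that $B[f]=0$. Then $f=f^+-f^-$, where $f^\pm\ge0$ and the
support of $f^+$ lies to the left of that of $f^-$. With
$F^\pm=Kf^\pm\ge0$, Eq.~(\ref{tp2}) gives
$F^+_xF^-_{x'}\ge F^-_xF^+_{x'}$ for $x<x'$. But $F_x<0<F_{x'}$ would
mean $F^+_x<F^-_x$ and $F^-_{x'}<F^+_{x'}$, which contradicts this
inequality. Hence $B[F]=0$, and the condition in (a) is sufficient.

Sufficiency in (b) follows from the classical maximum principle for the
resolvent. If $g(s)=e^{-\alpha s}$, then $f=\alpha F-MF$. Take a maximal
run of sites with $F>0$. At a site $i$ where $F$ is largest in this run,
$(MF)_i\le0$, and so $f_i\ge\alpha F_i>0$. The same argument applies to
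$-F$. Every run of $F$ therefore contains a site where $f$ has the same
sign, and $B[F]\le B[f]$.

To prove the converses, we first show that chains can approximate the
transform
\begin{equation}
  \hat\phi(\xi)=\int_0^\infty g(s)\,\phi(\xi+s)\,ds
  \label{transport}
\end{equation}
of any continuous function $\phi$ of compact support. Label the sites by
a grid $\xi_i$ of spacing $1/m$ that extends beyond the support and
beyond any prescribed points. For the crossing count, set $k_{i+1}^-=m$
and $k_i^+=\epsilon$, and solve
$\epsilon w_i-mw_{i+1}=\phi(\xi_i)$ recursively. All widths are positive
if $w_0$ is large, and then $j_i=\phi(\xi_i)$. For the mean
displacement, set $k_i^+=m$ and $k_i^-=\epsilon$ at interior sites, and
solve $md_i-\epsilon d_{i-1}=\phi(\xi_i)$ for the spacings
$d_i=N_{i+1}-N_i$. All spacings exceed one if $d_0$ is large. The end
rates $k_0^+=\epsilon/d_0$ and $k_n^-=\epsilon/d_{n-1}$ give
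$v_0=\epsilon$ and $v_n=-\epsilon$, which do not affect $B[v]$.

In either construction, as $\epsilon\to0$, $M$ generates a Poisson walk
to the right at rate $m$, stopped or killed where $\phi$ vanishes. As
$m\to\infty$, this walk moves at unit speed. Since $g$ is integrable,
dominated convergence gives $F\to\hat\phi$ at the prescribed points. Any
finite pattern of strict signs of $\hat\phi$ is thus realized by a chain
with $B[f]=B[\phi]$. We may also use point masses $\delta_\eta$ in
$\phi$, by replacing each with a narrow bump just to the right of
$\eta$. Because $g$ is right-continuous, $\delta_\eta$ contributes
$g(\eta-\xi)$, with $g=0$ for negative arguments.

For $0<s<t$ and $d>0$, define
\begin{equation}
  \Gamma=g(s+d)\,g(t)-g(s)\,g(t+d).
\end{equation}
If $\Gamma\ge0$ always, the choice $t=s+d$ shows that the monotone
function $g$ is log-concave. If $\Gamma=0$ always, letting $s\to0$ gives
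$g(d)g(t)=g(t+d)$, so $g$ is exponential. It remains to construct a
counterexample from each nonzero sign of $\Gamma$.

If $\Gamma<0$, choose $c$ with $g(s+d)/g(s)<c<g(t+d)/g(t)$, and take
$\phi=c\,\delta_0-\delta_d$. Then $B[\phi]=0$, while
$\hat\phi(-t)<0<\hat\phi(-s)$. This violates both (a) and (b).

If $\Gamma>0$, take $0<2\mu<\Gamma/g(s)$, put
$c=[g(s+d)+\mu]/g(s)$, and let
\[
  \phi=2\mu\,\delta_{-s-\sigma}-c\,\delta_0+\delta_d ,
\]
so that $B[\phi]=1$. For small $\sigma>0$ we find
\begin{align*}
  \hat\phi(-t)&\le2\mu-\Gamma/g(s)<0,\\
  \hat\phi(-s-2\sigma)&=\mu+o(1)>0,\\
  \hat\phi(-s)&=-\mu<0,\\
  \hat\phi(d-\sigma)&=g(\sigma)>0 .
\end{align*}
Hence $B[F]\ge2$, which violates (b). This completes (a) and (b). The
counterexamples are related to the classical role of log-concavity in
preserving unimodality \cite{Ibragimov,Karlin}.

For (c), let $T=\tau$, so that $\hat\phi(\xi)$ is the mass of $\phi$ in
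$[\xi,\xi+\tau)$. Given an integer $b\ge1$ and $0<\sigma<\tau/(4b)$,
take
\[
  \phi=\sum_{r=1}^b\big(\delta_{(2r-1)\sigma}
  +\delta_{\tau+(2r-2)\sigma}\big)
  -(b+\tfrac12)\,\delta_{\tau/2}.
\]
Here $B[\phi]=1$. At the points $\xi=(i-\frac12)\sigma$, with
$i=0,\dots,2b-1$, the window alternately gains and loses one unit mass.
The values of $\hat\phi$ are $-\frac12,\frac12,-\frac12,\dots,\frac12$,
so $B[F]\ge b$.

The guarantees in (a) and (b) carry over to the Fokker-Planck
description of Ref.~\cite{SKH}. Let $N$ diffuse on a bounded interval
with reflecting ends, with smooth $G$, smooth $D>0$, and drift
$v=D'-\beta DG'$. We approximate this process on a grid of spacing
$\Delta$. For $\Psi$, the rates $k_i^\pm=D/\Delta^2\pm v/(2\Delta)$
reproduce $v$ at interior sites, and the drift at the two ends points
inward. For $C$, the rates across the bond $(i,i+1)$ are taken as
$\Delta^{-2}D(N_i+\Delta/2)\,e^{\mp\beta(G_{i+1}-G_i)/2}$, with
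$w_i=\Delta$ and $G_i=G(N_i)$. These chains have $B[f]\le B[v]$ and
$B[f]\le B[-G']$, respectively. Their scale functions and speed measures
converge to those of the diffusion, which implies convergence in law
\cite{Stone}. Thus $\Psi$ and $C$ converge pointwise. Any strict sign
pattern of the limit already occurs on a fine grid, so the bounds on
$B[F]$ persist.

We can now compare bifurcation diagrams. Let $\Lambda_\Psi$, $\Lambda_C$,
$\Lambda_v$, and $\Lambda_G$ be the sets of $\lambda$ on which $\Psi$,
$C$, $v$, and $-G'$, respectively, have $B\ge1$. For every fixed $\tau$,
and more generally for every log-concave $g$,
\begin{equation}
  \Lambda_\Psi\subseteq\Lambda_v,\qquad
  \Lambda_C\subseteq\Lambda_G .
  \label{inclusion}
\end{equation}
The first inclusion is the narrowing anticipated in Ref.~\cite{SKH}. It
needs neither short bursts nor high barriers. If $D$ is constant, then
$\Lambda_v=\Lambda_G$. The second inclusion holds for any $D(N;\lambda)$,
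which need not be estimated. Both compare a given burst length with the
exact diagram; we do not claim that the ranges for different $\tau$ are
nested. For the nanotube, the lower turning point was reported at
$\lambda\approx0.7$ from CMD and at $\lambda\approx0.66$ from
equilibrium data \cite{SKH}. This is the direction that
Eq.~(\ref{inclusion}) requires for constant $D$, although other errors
may contribute to the difference.

Common practical modifications retain the guarantee. The proof of
Eq.~(\ref{tp2}) does not use the monotonicity of $g$. It therefore
covers discarding an initial transient, and also least-squares fits of
the slope over $[0,\tau]$, for which $g\propto s(\tau-s)$. Lifting with a
harmonic restraint averages $\Psi$ over a Gaussian kernel with positive
weights, provided displacements are measured from the actual starting
values. This kernel is totally positive. Such kernels cannot increase
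the number of sign changes, and they keep the order of the signs when
that number is unchanged \cite{Karlin}, so $B$ cannot increase. For $C$,
one reweights the starting values to a flat density.

So far, $N$ has been Markovian, and this assumption cannot simply be
dropped. Suppose that a frozen hidden variable multiplies all rates by
one or two, with equal probability. A burst of length $\tau$ then acts
like a burst with $T\in\{\tau,2\tau\}$, whose survival function is not
log-concave. By (a), there are single-well free energies for which $C$
shows a barrier.

For atomistic dynamics we therefore use time reversal instead. Detailed
balance between forward and backward transitions is an established
route to free energies \cite{TMMC,DHAM,Active}, and we use it here to
control the turning points. Assume that the dynamics preserves the
canonical distribution and is time reversible, and that $N$ depends only
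on positions and has a smooth equilibrium density $e^{-\beta G}$. We
launch replicas with unit density in $N$ and with all other variables in
conditional equilibrium. Let $C_\ell(x)$ be the expected net number that
cross the level $x$, counting only those with $|N(T)-N(0)|<\ell$. We
assume that such crossings have positive probability at the levels
considered.

The launch ensemble is the equilibrium ensemble weighted by
$e^{\beta G(N(0))}$. In equilibrium, the joint distribution of $N(0)$
and $N(T)$ is symmetric. Exchanging them in the downward crossings gives
\[
  C_\ell(x)=\big\langle\big(e^{\beta G(N(0))}-e^{\beta G(N(T))}\big)
  \,\mathbf 1_{E_x}\big\rangle_{\rm eq},
\]
where $E_x$ is the event $N(0)\le x<N(T)<N(0)+\ell$. Writing the
difference of exponentials as an integral, we obtain
\begin{equation}
  C_\ell(x)=-\beta\int{\Pr}_{\rm eq}(E_x\cap E_z)\,
  e^{\beta G(z)}\,G'(z)\,dz .
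  \label{exact}
\end{equation}
The weight multiplying $G'$ is nonnegative, has a positive integral, and
vanishes for $|z-x|\ge\ell$. If $C_\ell(x)\ne0$, the thermodynamic force
$-G'$ must therefore have the same sign somewhere within $\ell$ of $x$.
Consequently, \textit{$b$ changes of $C_\ell$ from negative to positive,
read at points at least $2\ell$ apart, prove that $G$ has at least $b$
barriers.} This holds for any burst length and any memory, and $N$ need
not be a good reaction coordinate.

Equation~(\ref{exact}) also bounds the error of the turning points. Let
$G_N=G_{NN}=0$ at $(N_c,\lambda_c)$, where subscripts denote derivatives,
and let $G_{NNN}$ and $G_{N\lambda}$ be nonzero there. On the monostable
side of $\lambda_c$, $G'$ has one sign in a fixed neighborhood of $N_c$.
For small $\ell$, $C_\ell$ then has no zero near $N_c$. On the bistable
side, $G'$ is reversed on an interval of half-width
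\[
  |2G_{N\lambda}(\lambda-\lambda_c)/G_{NNN}|^{1/2}\,[1+o(1)].
\]
Once this half-width exceeds $\ell$, $C_\ell$ is reversed at the midpoint
of the interval, and it has a sign change on each side. The new pair of
fixed points thus first appears on the bistable side, at a distance
$\delta\lambda$ from $\lambda_c$ with
\begin{equation}
  0\le\delta\lambda\le
  \left|\frac{G_{NNN}}{2G_{N\lambda}}\right|\ell^2\,[1+o(1)]
  \qquad(\ell\to0).
  \label{bracket}
\end{equation}
The remainder depends only on $G$, so the bound is uniform in the burst
length and in the dynamics. The price of a small $\ell$ is statistical,
since fewer replicas are counted.

We have shown when a kinetic bifurcation diagram is evidence of
metastability without a comparison to equilibrium runs. For
one-dimensional Markov dynamics, fixed bursts certify that bistability
exists, and exponential bursts certify every barrier that they display.
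Counting crossings makes these statements thermodynamic, and a
displacement cutoff extends the one-sided control of the turning points
to reversible MD. The counterexamples use strongly nonuniform chains, so
they delimit the general guarantees and do not imply artifacts in the
nanotube data. Sampling errors and imperfect conditional equilibration
must still be assessed in each application.

\begin{thebibliography}{99}

\bibitem{HK} G. Hummer and I. G. Kevrekidis, J. Chem. Phys. {\bf 118},
  10762 (2003).

\bibitem{SKH} S. Sriraman, I. G. Kevrekidis, and G. Hummer, Phys. Rev.
  Lett. {\bf 95}, 130603 (2005).

\bibitem{Haataja} M. Haataja, D. J. Srolovitz, and I. G. Kevrekidis,
  Phys. Rev. Lett. {\bf 92}, 160603 (2004).

\bibitem{Barkley} D. Barkley, I. G. Kevrekidis, and A. M. Stuart, SIAM
  J. Appl. Dyn. Syst. {\bf 5}, 403 (2006).

\bibitem{Sieber} J. Sieber, C. Marschler, and J. Starke, SIAM J. Appl.
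  Dyn. Syst. {\bf 17}, 2574 (2018).

\bibitem{Lade} S. J. Lade, Phys. Lett. A {\bf 373}, 3705 (2009).

\bibitem{Honisch} C. Honisch and R. Friedrich, Phys. Rev. E {\bf 83},
  066701 (2011).

\bibitem{Nature} G. Hummer, J. C. Rasaiah, and J. P. Noworyta, Nature
  {\bf 414}, 188 (2001).

\bibitem{Vandecasteele} H. Vandecasteele, N. Karris, A. Cloninger, and
  I. G. Kevrekidis, arXiv:2512.24567.

\bibitem{Siegmund} D. Siegmund, Ann. Probab. {\bf 4}, 914 (1976).

\bibitem{KM} S. Karlin and J. McGregor, Pacific J. Math. {\bf 9}, 1141
  (1959).

\bibitem{Karlin} S. Karlin, \textit{Total Positivity} (Stanford
  University Press, Stanford, 1968).

\bibitem{Yu} Y. Yu, Stat. Probab. Lett. {\bf 121}, 45 (2017).

\bibitem{Badia} F. G. Bad\'{\i}a, J. Appl. Probab. {\bf 48}, 56 (2011),
  and references therein.

\bibitem{Fomin} S. Fomin, Trans. Am. Math. Soc. {\bf 353}, 3563 (2001).

\bibitem{Ibragimov} I. A. Ibragimov, Theory Probab. Appl. {\bf 1}, 255
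  (1956).

\bibitem{Stone} C. Stone, Illinois J. Math. {\bf 7}, 638 (1963).

\bibitem{TMMC} J.-S. Wang, T. K. Tay, and R. H. Swendsen, Phys. Rev.
  Lett. {\bf 82}, 476 (1999).

\bibitem{DHAM} E. Rosta and G. Hummer, J. Chem. Theory Comput. {\bf 11},
  276 (2015).

\bibitem{Active} \textit{Active Learning of Macromolecular Free-Energy
  Landscapes}, arXiv:2612.46449.

\end{thebibliography}

\end{document}
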